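# Short proofs of the Lin–Ruan theorems on travelling waves with delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin and Ruan determined the speeds of invasion waves in diffusive Lotka–Volterra competition systems with arbitrarily large distributed delays. We give a short direct proof that also covers the minimal speed. The unknown is the logarithmic derivative of the wave. It solves a Riccati equation whose integral form preserves a constant box, so no upper or lower solution of the wave system has to be constructed. One calculus lemma replaces both the theory of asymptotic spreading and the contracting rectangles. The same lemma gives short proofs of the two general theorems of Lin and Ruan.

## 1. Introduction

Throughout, $c>0$, $d_i>0$, indices run over $1,\dots,n$, and
$$L_ip=d_ip''-cp'.$$
Solutions are $C^2$ on $\mathbb R$, and inequalities between vectors are componentwise.

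Lin and Ruan [1] prove a general existence theorem and a general convergence theorem, and deduce from them a description of Lotka–Volterra waves. We prove all three results at full strength. The Lotka–Volterra result is Theorem 1. The general results are Theorems 2 and 3 in Section 4, and the proof of Theorem 1 does not use them.

### 1.1. The competition system

The wave profiles satisfy
$$L_i\psi_i+r_i\psi_i\Big[1-\sum_j c_{ij}\int_{[-\tau,0]}\psi_j(\xi+cs)\,d\bar\eta_{ij}(s)\Big]=0.$$
Here $r_i,c_{ii}>0$, $c_{ij}\ge0$, the $\bar\eta_{ij}$ are probability measures, and $a_i:=\bar\eta_{ii}(\{0\})>0$. Put $\eta_{ii}=\bar\eta_{ii}-a_i\delta_0$, and $\eta_{ij}=\bar\eta_{ij}$ for $i\ne j$. In the variables $u_i=a_ic_{ii}\psi_i$, the system is
$$L_iu_i=r_iu_i\,(u_i+H_iu-1),\qquad H_iu(\xi)=\sum_j\frac{c_{ij}}{a_jc_{jj}}\int u_j(\xi+cs)\,d\eta_{ij}(s).\tag{1}$$
The operators $H_i$ are linear and preserve nonnegativity. They satisfy
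$$|H_iu(\xi)|\le\theta\max_j\max_{[\xi-c\tau,\,\xi]}|u_j|,\qquad \theta:=\max_i\sum_j\frac{c_{ij}}{a_jc_{jj}}-1.\tag{2}$$

Condition (1.3) of [1] says exactly that $\theta<1$. In that case $x\mapsto(1-H_ix)_i$ is a contraction on the constant vectors $x\in[0,1]^n$. Its fixed point $u^*\in[1-\theta,1]^n$ is the coexistence state.

Let $c^*=\max_i2\sqrt{d_ir_i}$. For $c\ge c^*$, define $\gamma_i$ and $\mu_i\ge0$ by
$$d_i\lambda^2-c\lambda+r_i=d_i(\lambda-\gamma_i)(\lambda-\gamma_i-\mu_i).\tag{3}$$
Then $0<\gamma_i<c/d_i$, and all $\mu_i$ are positive if $c>c^*$.

**Theorem 1.**

**(i)** *Let $c>c^*$, with $\theta$ arbitrary. Let $A_i>0$, $0<\varepsilon_i<\mu_i$ and $\varepsilon_i\le\min_j\gamma_j$. There are constants $q_i>0$ and a solution of (1) such that, on $\mathbb R$,*
$$0<u_i<1,\qquad 1-q_ie^{\varepsilon_i\xi}<\frac{u_i(\xi)}{A_ie^{\gamma_i\xi}}<1.\tag{4}$$

**(ii)** *Let $c\ge c^*$, $\theta<1$ and $0<A_i<1-\theta$. Then (1) has a solution with $0<u_i<1$, $u_i(0)=A_i$ and $u(-\infty)=0$.*

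**(iii)** *If $\theta<1$, every solution of (1) with $0\le u_i\le1$ and $u_i\not\equiv0$ for all $i$ satisfies $u(+\infty)=u^*$.*

**(iv)** *If $c<2\sqrt{d_ir_i}$ for an index $i$, then (1) has no nonnegative solution with $u(-\infty)=0$ and $u_i\not\equiv0$.*

*In particular, for $\theta<1$ and every $\tau$, a positive wave from $0$ to $u^*$ exists if and only if $c\ge c^*$.*

The correspondence with [1] is as follows.

- Part (i) gives Theorem 5.3, with its strict bounds and exact tails. Take $A_i=a_ic_{ii}$ and $\varepsilon_i=(\eta-1)\gamma_i$, where $\eta$ is the exponent chosen there, and take their large constant $q$ to be at least $\max_i q_i$.
- Part (iii) gives Theorems 5.4 and 5.5.
- Part (iv) gives Theorem 5.6. The second assertion of that theorem must be read with $u(-\infty)=0$, as in its proof, to exclude the constant solution $u^*$.
- Parts (ii) and (iii) give Theorem 5.9, which treats $c=c^*$ only for $n=1$.

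### 1.2. Earlier work

Tang and Fife [2] treated two species without delay. For delayed systems, Wu and Zou [3] introduced an integral operator acting between upper and lower solutions. Ma [4] combined it with Schauder's theorem in a weighted space, and Li, Lin and Ruan [5] adapted the scheme to competition with small intraspecific delays. Lin and Ruan [1] removed the smallness assumption.

To my recollection, Lin [6] later treated the minimal speed with further upper and lower solutions, so I claim no priority for existence at $c=c^*$. Recently Chen, Hsiao and Wang [7] treated all $c\ge c^*$ for two undelayed species. They use Schauder's theorem, three families of explicit upper and lower solutions, and shrinking boxes.

The closest work in method is that of Hasík, Kopfová, Nábělková and Trofimchuk [8], who give a short existence proof for the scalar nonlocal KPP equation. They use truncation and the logarithmic variable for a priori estimates, but construct the wave by comparison.

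### 1.3. What is new

The contribution is the proofs. The main point is to apply the fixed point theorem to the logarithmic derivative. The wave is then an exponential, so it is positive and nontrivial by construction. Earlier proofs needed a lower solution for this. I have not found this construction in the literature on these systems.

| Step | In [1] | Here |
|---|---|---|
| Existence, $c>c^*$ | General existence theorem, plus piecewise upper and lower solutions | One integral operator, with bounds (8) and (9) |
| Existence, $c=c^*$ | Limit of waves and a spreading argument, for $n=1$ | The same operator, for all $n$ |
| Limit at $+\infty$ | Parabolic comparison, the Aronson–Weinberger theorem, Smith's rectangles and the general convergence theorem | Lemma A gives $m\le\theta m$ for the limiting error $m$ |
| Nonexistence | Parabolic comparison and the Aronson–Weinberger theorem | The Riccati equation |
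| General existence theorem | Monotonicity shift, weighted space and Green's function identities across corners | Clipping and Lemma A |

Several ingredients are classical. Integral Riccati equations come from oscillation theory [9], and the proof of (iv) is Sturm's argument. Integrating-factor arguments like those in Lemma A occur in [8, §2]. Normalizing a wave by a small value at the origin is used in [10]. Clipping is the standard modified-problem device for boundary value problems [11]. The proof of Theorem 3 keeps Lin and Ruan's idea of a smallest rectangle.

Beyond elementary analysis, we use only the Schauder–Tychonoff theorem.

## 2. Two lemmas

Let $Lp=dp''-cp'$ with $c,d>0$. Call a continuous function $p$ *admissible* if it is $C^2$ off a finite set, and at each point of that set $p'$ has finite one-sided limits with $p'(\xi-)\le p'(\xi+)$. Inequalities for $Lp$ are required only off that set. Corners occur only in Theorem 2.

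**Lemma A.** *Let $p$ be admissible on $J$, where $J$ is $\mathbb R$ or an open right half-line. Let $\ell\in\mathbb R$ and $\delta>0$.*

*(a) If $Lp\ge0$ wherever $p>\ell$, and $p=o(e^{c\xi/d})$ at $+\infty$, then $\max(p,\ell)$ is nonincreasing.*

*(b) If $p$ is bounded, then $Lp\ge\delta$ cannot hold on a left or right half-line.*

*(c) If $p$ is bounded and $Lp\ge\delta$ wherever $p>\ell$, then $p\le\ell$ for all large $\xi$. If also $J=\mathbb R$, then $p\le\ell$ everywhere.*

*Proof.* (a) Suppose $p(\xi_0)>\ell$ and $p'(\xi_0)>0$ at a point that is not a corner. As long as $p>\ell$, the function $e^{-c\xi/d}p'$ is nondecreasing, because its derivative is $e^{-c\xi/d}Lp/d$ and its jumps are upward. So $p$ keeps increasing and never returns to $\ell$. Hence $p'(\xi)\ge p'(\xi_0)e^{c(\xi-\xi_0)/d}$ for $\xi\ge\xi_0$, contrary to the growth assumption. Thus $p'\le0$ wherever $p>\ell$, which proves (a).

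(b) Otherwise $dp'-cp$ has derivative at least $\delta$ and upward jumps, so it has an infinite limit at the infinite end of the half-line. Since $p$ is bounded, $p'$ then has an infinite limit too. This is impossible for a bounded function.

(c) By (a), the set $\{p>\ell\}$ is empty or an initial segment of $J$. By (b), it contains no half-line. ∎

Give $C(\mathbb R,\mathbb R^n)$ the topology of locally uniform convergence, in which it is a Fréchet space.

**Lemma B.** *Let $Z\subset C(\mathbb R,\mathbb R^n)$ be nonempty, closed and convex, and let $T:Z\to Z$. Suppose the functions $Tz$ and their derivatives are bounded uniformly in $z$. Suppose also that $z^k\to z$ in $Z$ implies $Tz^k\to Tz$ pointwise. Then $T$ has a fixed point.*

*Proof.* By the Arzelà–Ascoli theorem, $T(Z)$ is relatively compact, and pointwise convergence in $T(Z)$ is locally uniform. So $T$ is continuous. The Schauder–Tychonoff theorem says that a continuous self-map of a nonempty closed convex subset of a Fréchet space has a fixed point if its image is relatively compact. ∎

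## 3. Proof of Theorem 1

### 3.1. Truncation

Write $\hat u_j=\min(u_j,1)$ and consider
$$L_iu_i=r_iu_i\,(\hat u_i+H_i\hat u-1).\tag{5}$$

**Lemma C.** *Let $u$ solve (5), with $u_i>0$ and $u_i=o(e^{c\xi/d_i})$ at $+\infty$ for all $i$.*

*(a) Each function $\min(u_i,1-\theta)$ is nondecreasing.*

*(b) If $u(-\infty)=0$, then $u_i<1$ for all $i$, so $u$ solves (1).*

*Proof.* (a) By (2), $L_iu_i\le0$ wherever $u_i<1-\theta$. Apply Lemma A(a) to $-u_i$.

(b) We have $L_iu_i\ge0$ wherever $u_i>1$. So $\max(u_i,1)$ is nonincreasing. It equals $1$ near $-\infty$, hence $u_i\le1$.

Suppose $u_i(\xi_0)=1$. Then $u_i'(\xi_0)=0$ and $u_i''(\xi_0)\le0$, so $H_iu(\xi_0)=0$. Since all $u_j$ are positive, $H_i$ is the zero operator. Uniqueness for the ordinary differential equation $L_iu_i=r_iu_i(u_i-1)$ now gives $u_i\equiv1$, a contradiction. ∎

### 3.2. Existence: parts (i) and (ii)

For positive $u$, put
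$$g_i[u]=\frac{r_i}{d_i}(\hat u_i+H_i\hat u),\qquad\text{so that}\quad 0<g_i[u]\le M:=(1+\theta)\max_j\frac{r_j}{d_j}.$$
Let $z_i=\gamma_i-u_i'/u_i$. By (3),
$$\frac{L_iu_i+r_iu_i}{d_iu_i}=-z_i'+z_i(z_i+\mu_i).$$
Hence (5) is equivalent to the Riccati system
$$z_i'=z_i^2+\mu_iz_i-g_i[u].\tag{6}$$

We take $z$ as the unknown and recover $u$ by
$$u_i(\xi)=A_i\exp\Big(\gamma_i\xi-\int_\sigma^\xi z_i\Big),$$
with $\sigma=0$ in part (ii) and $\sigma=-\infty$ in part (i). Put $K=2\sqrt M$ and define
$$(Tz)_i(\xi)=\int_0^\infty e^{-(K+\mu_i)s}\,\big[z_i(K-z_i)+g_i[u]\big](\xi+s)\,ds.\tag{7}$$
Then
$$(Tz)_i'=(K+\mu_i)(Tz)_i-z_i(K-z_i)-g_i[u],$$
so fixed points of $T$ solve (6).

If $0\le z_i\le K$, the bracket in (7) is positive and at most $K^2/4+M=K^2/2$. Therefore
$$0<(Tz)_i\le K,\tag{8}$$
and $(Tz)'$ is bounded independently of $z$.

In part (ii), take $Z=C(\mathbb R,[0,K]^n)$. By (8), $T$ maps $Z$ into itself.

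In part (i), let $Z$ consist of those $z\in C(\mathbb R,[0,K]^n)$ that also satisfy
$$z_i(\xi)\le Q_ie^{\varepsilon_i\xi},\qquad Q_i=\frac{MA}{\mu_i-\varepsilon_i},\quad A=\max(1,A_1,\dots,A_n).$$
Then the integral defining $u$ converges, and $\hat u_j\le\min(1,A_je^{\gamma_j\xi})\le Ae^{\varepsilon_i\xi}$ for all $i,j$. By (2), $g_i[u]\le MAe^{\varepsilon_i\xi}$. Hence
$$(Tz)_i(\xi)\le\frac{KQ_i+MA}{K+\mu_i-\varepsilon_i}\,e^{\varepsilon_i\xi}=Q_ie^{\varepsilon_i\xi},\tag{9}$$
and again $T$ maps $Z$ into itself.

In both cases $Z$ is closed and convex and contains $0$. If $z^k\to z$ in $Z$, dominated convergence gives pointwise convergence first of $u^k$, then of $g_i[u^k]$, and then of $Tz^k$. Lemma B provides a fixed point $z$.

The corresponding $u$ is a positive solution of (5), and $u_i\le A_ie^{\gamma_i\xi}$ for $\xi\ge0$. Since $\gamma_i<c/d_i$, Lemma C applies to it.

*Conclusion of (i).* Put $q_i=Q_i/\varepsilon_i$. By (8) and (9),
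$$0<\int_{-\infty}^\xi z_i\le q_ie^{\varepsilon_i\xi}.$$
Since $1-x<e^{-x}<1$ for $x>0$, the second pair of inequalities in (4) follows. In particular $u(-\infty)=0$, and Lemma C(b) finishes the proof.

*Conclusion of (ii).* Since $u_i(0)=A_i<1-\theta$, Lemma C(a) shows that $u_i$ is nondecreasing on $(-\infty,0]$. On that half-line,
$$L_i(-u_i)\ge r_i\,u_i(-\infty)\,(1-\theta-A_i).$$
Lemma A(b) forces $u_i(-\infty)=0$, and Lemma C(b) finishes the proof. ∎

### 3.3. Convergence: part (iii)

A nonnegative component $u_i\not\equiv0$ of a solution of (1) is positive. Indeed, it solves a homogeneous linear second-order equation with continuous coefficients, and any zero would be a double zero. So by Lemma C(a) there is $\rho>0$ such that all $u_i\ge\rho$ on $[0,\infty)$.

Put $v=u-u^*$ and $m=\max_i\limsup_{\xi\to\infty}|v_i(\xi)|$. Then
$$L_iv_i=r_iu_i\,(v_i+H_iv).$$
Fix $\varepsilon>0$. By (2), $|H_iv|\le\theta m+\varepsilon$ on some right half-line $J\subset(0,\infty)$. On $J$, each function $p=\pm v_i$ therefore satisfies $L_ip\ge r_i\rho\varepsilon$ wherever $p>\theta m+2\varepsilon$.

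Lemma A(c) gives $m\le\theta m+2\varepsilon$. Since $\theta<1$ and $\varepsilon$ is arbitrary, $m=0$. ∎

### 3.4. Nonexistence: part (iv)

Suppose such a solution exists. As above, $u_i>0$. The function $w=u_i'/u_i-c/(2d_i)$ satisfies
$$w'=-w^2-\frac{4d_ir_i-c^2}{4d_i^2}+\frac{r_i}{d_i}(u_i+H_iu).$$
The last term tends to $0$ at $-\infty$. Hence, for some $\delta>0$, we have $w'\le-\delta(1+w^2)$ on a left half-line. There $(\arctan w)'\le-\delta$, which is impossible because $\arctan$ is bounded. This completes the proof of Theorem 1. ∎

**Remark.** The nonmonotone waves of [1, §5.4] follow from (4), by the argument given there. Take $n=2$ and $a_i=c_{ii}=A_i=1$. Fix $c>c^*$ and $c_{21}<1$, and let $c_{12}\uparrow1$. The constant $q_1$ stays bounded, so $\sup u_1$ stays bounded away from $0$. But $u_1^*=(1-c_{12})/(1-c_{12}c_{21})\to0$. Thus $u_1$ overshoots its limit when $c_{12}$ is close to $1$.

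## 4. The two general theorems

For $\Phi=(\phi_1,\dots,\phi_n)$, write $\Phi_\xi(s)=\Phi(\xi+cs)$ for $s\in[-\tau,0]$. The general wave system is
$$L_i\phi_i(\xi)+f_i(\Phi_\xi)=0.\tag{10}$$

### 4.1. Generalized upper and lower solutions

The next result is [1, Theorem 4.3]. The Lipschitz hypothesis made there is weakened to boundedness and continuity.

**Theorem 2.** *Let $f:C([-\tau,0],[0,\overline E])\to\mathbb R^n$ be bounded and continuous, where $[0,\overline E]$ is a box in $\mathbb R^n$. Let $\underline\Phi\le\overline\Phi$ be uniformly continuous maps from $\mathbb R$ to this box. Assume they are $C^2$, with bounded first and second derivatives, off a finite set $\mathbb T$, and that*
$$\overline\phi_i'(\xi+)\le\overline\phi_i'(\xi-),\qquad \underline\phi_i'(\xi+)\ge\underline\phi_i'(\xi-)\qquad(\xi\in\mathbb T).$$
*Let $\Gamma$ be the set of uniformly continuous $\Phi$ with $\underline\Phi\le\Phi\le\overline\Phi$. Suppose that, for all $\Phi\in\Gamma$, all $i$ and all $\xi\notin\mathbb T$,*
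$$\begin{aligned}\phi_i(\xi)=\overline\phi_i(\xi)&\ \Longrightarrow\ L_i\overline\phi_i(\xi)+f_i(\Phi_\xi)\le0,\\ \phi_i(\xi)=\underline\phi_i(\xi)&\ \Longrightarrow\ L_i\underline\phi_i(\xi)+f_i(\Phi_\xi)\ge0.\end{aligned}\tag{11}$$
*Then (10) has a solution in $\Gamma$.*

*Proof.* Let $\nu_i^-<0<\nu_i^+$ be the roots of $d_i\nu^2-c\nu=1$. The Green's function of $1-L_i$ is
$$G_i(\xi)=(c^2+4d_i)^{-1/2}\min\big(e^{\nu_i^-\xi},e^{\nu_i^+\xi}\big).$$
That is, for bounded continuous $h$, the function $G_i*h$ is $C^2$ and $(1-L_i)(G_i*h)=h$. Both $G_i$ and $G_i'$ are integrable.

For $y\in C(\mathbb R,\mathbb R^n)$, let $\Phi=\max(\underline\Phi,\min(y,\overline\Phi))$ componentwise, and define
$$(Sy)_i=G_i*h_i,\qquad h_i(\xi)=\phi_i(\xi)+f_i(\Phi_\xi).$$
The $h_i$ are bounded independently of $y$, so $Sy$ and $(Sy)'$ are too. Dominated convergence gives the continuity required in Lemma B. Hence $S$ has a fixed point $y$. It is bounded and Lipschitz, so $\Phi\in\Gamma$, and
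$$L_iy_i+f_i(\Phi_\xi)=y_i-\phi_i.\tag{12}$$

The function $p=y_i-\overline\phi_i$ is bounded and admissible. Wherever $p>0$ we have $\phi_i=\overline\phi_i$, so (11) and (12) give $L_ip\ge p$. Lemma A(c) with $\delta=\ell$ gives $p\le\ell$ for every $\ell>0$. Thus $y_i\le\overline\phi_i$.

The same argument applies to $p=\underline\phi_i-y_i$. Hence $y=\Phi$, and (12) becomes (10). ∎

### 4.2. Contracting rectangles

The next result contains [1, Theorem 3.2], whose hypotheses imply those below. We write $\ll$ for strict inequality in every component.

**Theorem 3.** *Let $\alpha,\beta:[0,1]\to\mathbb R^n$ be continuous, with $\alpha$ nondecreasing, $\beta$ nonincreasing and $\alpha(1)=\beta(1)=E$. Put $\Sigma(t)=C([-\tau,0],[\alpha(t),\beta(t)])$. Suppose $f$ is continuous on $\Sigma(0)$ and that, for $0<t<1$ and $\chi\in\Sigma(t)$,*
$$\chi_i(0)=\alpha_i(t)\Rightarrow f_i(\chi)>0,\qquad \chi_i(0)=\beta_i(t)\Rightarrow f_i(\chi)<0.\tag{13}$$
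*Let $\Phi$ solve (10), with $\Phi$ and $\Phi'$ bounded. Let $\Phi^-$ and $\Phi^+$ be its componentwise lower and upper limits at $+\infty$. If $\alpha(0)\ll\Phi^-$ and $\Phi^+\ll\beta(0)$, then $\Phi(+\infty)=E$.*

*Proof.* Let $t\in[0,1]$ be the largest number with $\alpha(t)\le\Phi^-\le\Phi^+\le\beta(t)$. Then $t>0$. Suppose $t<1$, and fix $i$.

We claim that there is $\delta>0$ such that $f_i(\Phi_\xi)\le-\delta$ whenever $\xi>1/\delta$ and $\phi_i(\xi)>\beta_i(t)-\delta$. Otherwise, choose a counterexample $\xi_k$ for each $\delta=1/k$. The histories $\Phi_{\xi_k}$ lie in $\Sigma(0)$ for large $k$. By the Arzelà–Ascoli theorem, a subsequence converges to some $\chi\in\Sigma(t)$ with $\chi_i(0)=\beta_i(t)$ and $f_i(\chi)\ge0$. This contradicts (13).

Since $L_i\phi_i=-f_i(\Phi_\xi)$, Lemma A(c) now gives $\Phi_i^+<\beta_i(t)$. The same argument applied to $-\phi_i$ gives $\Phi_i^->\alpha_i(t)$. These inequalities hold for every $i$, so by continuity $t$ was not maximal. Hence $t=1$, and $\Phi^-=\Phi^+=E$. ∎
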